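\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\md}{\operatorname{mod}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{Wildly Ramified Maps from the Generic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the monodromy groups of indecomposable separable maps from the generic curve of genus $g\geq 4$ to the projective line in characteristic $p>0$. If the wild inertia groups are cyclic, we show that the group is alternating or symmetric in its natural action, as it is in characteristic $0$. With no assumption on inertia, we show that a map with any other group has at most $27$ branch points, has a wild inertia group of order greater than $p^{3g/14-1}$ and, for large $g$, has degree at least $g^{2}/10$. Whether such maps exist is left open.
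\end{abstract}

\section{Introduction}
\label{sec:intro}

A generic complex curve admits very few kinds of rational functions. Zariski \cite{zar} showed that in genus $g>6$ none of them has a solvable monodromy group. Work of Guralnick with Neubauer, Magaard and Shareshian \cite{gn,gm,gs} completed the picture: for $g\geq 4$, an indecomposable map of degree $n$ from the generic curve to $\P^{1}$ has monodromy group $A_{n}$ or $S_{n}$. These results begin with the observation that a cover is determined, up to finitely many choices, by its branch points. A map from the generic curve must therefore have at least $3g$ of them.

In characteristic $p>0$ this first step is unavailable, since every curve has a map to $\P^{1}$ with only one branch point. The moduli of the curve are then carried by the wild ramification. The purpose of this article is to count these moduli and compare them with their cost in the Riemann--Hurwitz formula.

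Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and curves over $k$ are smooth, projective and connected. For a curve $X$ of genus $g\geq 2$, let $\md(X)$ be the transcendence degree over $\F_{p}$ of the residue field of its point in the coarse moduli space $M_{g}$. We call $X$ {\it generic} if $\md(X)=3g-3$. A separable map $f:X\rightarrow\P^{1}$ of degree $n$ is {\it indecomposable} if its monodromy group $G\leq S_{n}$ is primitive. We call $f$ {\it nonstandard} if it is separable and indecomposable and $G$ is neither $A_{n}$ nor $S_{n}$.

\begin{question}
\label{q:main}
Can a generic curve of genus $g\geq 4$ in characteristic $p$ admit a nonstandard map?
\end{question}

For tame maps the answer is no, by lifting to characteristic $0$. We do not answer Question~\ref{q:main} in full. Our first result answers it when wild inertia is cyclic, for every prime $p$ and with no restriction on the degree or the conductors.

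\begin{thm}[Theorem~\ref{thm:cyclic}]
\label{thm:1}
Let $X$ be a generic curve of genus $g\geq 4$ and let $f:X\rightarrow\P^{1}$ be an indecomposable separable map of degree $n$. If the wild inertia groups of the Galois closure of $f$ are cyclic, then the monodromy group of $f$ is $A_{n}$ or $S_{n}$.
\end{thm}

For arbitrary inertia, we confine any remaining example to a narrow class. Groups {\it of subset type} are the usual primitive groups built from the action of $S_{m}$ on subsets; see Definition~\ref{defn:subset}.

\begin{thm}[Theorem~\ref{thm:general}]
\label{thm:2}
Suppose a generic curve of genus $g\geq 4$ admits a nonstandard map $f$ of degree $n$ with monodromy group $G$. Then:
\begin{enumerate}[\quad (1)]
\item $f$ has at most $27$ branch points, and all upper ramification breaks of its Galois closure are less than $27$;
\item some wild inertia group has order greater than $p^{3g/14-1}$;
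\item either $G$ is of subset type and $n\geq g^{2}/10$, or $n>2^{\sqrt{3g/14}-1}$.
\end{enumerate}
\end{thm}

In particular, when $g\geq 2000$, every indecomposable separable map of degree $n<g^{2}/10$ from the generic curve has group $A_{n}$ or $S_{n}$, however wild its ramification.

The large inertia groups in (2) do produce behavior with no tame counterpart. A curve with tame nonstandard maps of arbitrarily large degree has at most $7$ moduli (Corollary~\ref{cor:boundedmoduli}). For wild maps there is no bound.

\begin{thm}[Theorem~\ref{thm:example}]
\label{thm:3}
For every prime $p$ and every $d$, there is a curve $X$ in characteristic $p$ with $\md(X)\geq d$ which admits nonstandard maps of arbitrarily large degree.
\end{thm}

Earlier work is discussed in Section~\ref{sec:other}. In Section~\ref{sec:ram} we encode the ramification filtrations of a cover by a weight function on its monodromy group. In Section~\ref{sec:moduli} we bound $\md(X)$ in terms of the total weight, and in Section~\ref{sec:groups} we bound the total weight of a nonstandard map and deduce Theorems~\ref{thm:1} and~\ref{thm:2}. Theorem~\ref{thm:3} is proved in Section~\ref{sec:examples}, and Section~\ref{sec:future} describes what remains.

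\section{Connections to Other Works}
\label{sec:other}

In characteristic $0$, Magaard and V\"olklein \cite{mv} showed that $A_{n}$ does occur for the generic curve when $n\geq 2g+1$. Bouw and Wewers \cite{bw} constructed tame maps with alternating monodromy from the generic curve in positive characteristic. Guralnick \cite{gur} studied the composition factors of monodromy groups of covers of a fixed genus in characteristic $p$, with wild ramification allowed.

The plan of playing a count of moduli against a bound on fixed points is Zariski's, and we use it in the form developed in \cite{gn,gm}. The comparison of the genera attached to the actions of $S_{m}$ on points, pairs and larger subsets comes from \cite{gs}. The classification of finite simple groups enters through two theorems, of Guralnick--Magaard and Mar\'oti, which are stated in Section~\ref{sec:groups}.

Moduli of wild covers were studied by Harbater \cite{harb}, Bertin--M\'ezard \cite{bm} and Pries \cite{pr1,pr2}. Counting Artin--Schreier coefficients one layer of the inertia group at a time is the method of \cite{harb,pr1,pr2}. Proposition~\ref{prop:local} is a version of that count for fields of definition, and we include a proof. The idea of treating the local extensions at the branch points as an orbifold structure on the base is found in Kumar--Parameswaran \cite{kp} and, for stacks, in Kobin \cite{kob}. Our total weight $M$ is taken from that setting: by the stacky Riemann--Hurwitz formula \cite[Prop.~7.1]{kob}, $M-2$ is the degree of a canonical divisor on the quotient stack of the Galois closure by $G$.

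\section{Ramification Weights}
\label{sec:ram}

Let $L/k((t))$ be a nontrivial finite Galois extension with group $I$. We write $I^{u}$ for the ramification groups in the upper numbering, with $I^{u}=I$ for $-1\leq u\leq 0$, and put $I^{u+}=\bigcup_{w>u}I^{w}$. Thus $P=I^{0+}$ is the wild inertia group. A {\it break} is a number $u$ with $I^{u}\neq I^{u+}$. Set
$$
\delta(I)=\int_{-1}^{\infty}\left(1-\frac{1}{|I^{u}|}\right)du
\qquad\text{and}\qquad
\ell(I)=\sum_{i=0}^{\infty}\log_{p}|I^{i+}|.
$$
Note that $\delta(I)\geq(1+u)/2$ for every break $u$; in particular $\delta(I)\geq 1/2$.

For a finite $I$-set $\Lambda$ and a subgroup $H\leq I$, let $\ind_{\Lambda}(H)=|\Lambda|-|\Lambda/H|$. The Artin conductor of the permutation representation on $\Lambda$ is
$$
a(\Lambda)=\int_{-1}^{\infty}\ind_{\Lambda}(I^{u})\,du.
$$
It is an integer, equal to the valuation of the discriminant of the \'etale algebra corresponding to $\Lambda$ \cite[Ch.~VI, \S\S2--3]{ser}. For the regular action, $a(I)=|I|\,\delta(I)$.

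\begin{lem}
\label{lem:cost}
With this notation:
\begin{enumerate}[\quad (1)]
\item If $\Lambda$ is faithful, then $1+\ell(I)\leq a(\Lambda)$.
\item If $|P|\leq p^{\lambda}$ with $\lambda\geq 1$, then $1+\ell(I)\leq(\lambda+1)\delta(I)$.
\item If $u$ is the largest break, then $1+\lceil u\rceil\leq 2\delta(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $P=1$, then $\ell(I)=u=0$, $a(\Lambda)\geq 1$ and $\delta(I)\geq 1/2$, which gives all three claims. Suppose $P\neq 1$ and let $\Lambda$ be faithful. For each integer $i\geq 1$,
$$
\int_{i-1}^{i}\ind_{\Lambda}(I^{w})\,dw\geq\ind_{\Lambda}(I^{i+}),
$$
and the inequality is strict for $i=\lceil u\rceil$. Since $a(\Lambda)$ is an integer,
\begin{equation}
\label{eq:integrality}
a(\Lambda)\geq 1+\ind_{\Lambda}(I)+\sum_{i\geq 1}\ind_{\Lambda}(I^{i+}).
\end{equation}
The order of a $p$-subgroup $H$ with orbits of sizes $e_{1},e_{2},\ldots$ divides $\prod e_{j}!$, and $v_{p}(e!)\leq e-1$. Hence $\log_{p}|H|\leq\ind_{\Lambda}(H)$. As $\ind_{\Lambda}(I)\geq\ind_{\Lambda}(P)$, this proves (1).

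For the regular action, (\ref{eq:integrality}) reads
\begin{equation}
\label{eq:regular}
\delta(I)\geq 1+\sum_{i\geq 1}\left(1-\frac{1}{|I^{i+}|}\right).
\end{equation}
For $0\leq j\leq\lambda$ we have $j+1\leq p^{j}$, so $j\leq(j+1)(1-p^{-j})\leq(\lambda+1)(1-p^{-j})$. Apply this to each $I^{i+}$ with $i\geq 1$ and use $1+\log_{p}|P|\leq\lambda+1$ to get (2). Finally, the sum in (\ref{eq:regular}) has $\lceil u\rceil-1$ nonzero terms, each at least $1/2$. This gives (3).
\end{proof}

Now let $f:X\rightarrow\P^{1}$ be separable, with Galois closure $Y\rightarrow\P^{1}$ and group $G$. For each branch point $x$, choose an inertia group $I_{x}\leq G$ above $x$.

\begin{defn}
The {\bf weight} of an element $h\neq 1$ of $G$ and the {\bf total weight} of $f$ are
$$
\nu(h)=\sum_{x}\int_{\{u\geq-1\,:\,h\in I_{x}^{u}\}}\frac{du}{|I_{x}^{u}|}
\qquad\text{and}\qquad
M=\sum_{h\neq 1}\nu(h)=\sum_{x}\delta(I_{x}).
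$$
\end{defn}

For a transitive $G$-set $\Lambda=G/H$, let $g_{\Lambda}$ be the genus of $Y/H$, let $s_{\Lambda}(h)$ be the number of points of $\Lambda$ moved by $h$, and put
$$
R_{\Lambda}=\sum_{h\neq 1}\nu(h)s_{\Lambda}(h).
$$

\begin{lem}
\label{lem:RH}
Let $\Lambda$ and $\Lambda'$ be transitive $G$-sets.
\begin{enumerate}[\quad (1)]
\item $R_{\Lambda}$ is the sum of the conductors $a(\Lambda)$ at the branch points, and $R_{\Lambda}=2g_{\Lambda}-2+2|\Lambda|$.
\item If the representation $\Q[\Lambda']$ embeds in $\Q[\Lambda]$, then $g_{\Lambda'}\leq g_{\Lambda}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the orbit counting formula, $\ind_{\Lambda}(H)=|H|^{-1}\sum_{h\in H}s_{\Lambda}(h)$ for any subgroup $H$. Integrating over the ramification groups gives the first claim in (1), and the second is the Riemann--Hurwitz formula. Part (2) follows from $2g_{\Lambda}=\dim\Hom_{G}(\Q_{l}[\Lambda],H^{1}(Y,\Q_{l}))$ for a prime $l\neq p$.
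\end{proof}

\section{Moduli of Wild Covers}
\label{sec:moduli}

Let $k_{0}\subseteq k$ be an algebraically closed subfield. A finite separable extension of $k_{0}((t))$ is given by an Eisenstein polynomial, so it remains a field after tensoring with $k((t))$. We say that the extensions of $k((t))$ obtained in this way are {\it defined over $k_{0}$}. Transcendence degrees are taken over $\F_{p}$ unless stated otherwise.

\begin{prop}
\label{prop:local}
A finite Galois extension $L$ of $K=k((t))$ with group $I$ is defined over an algebraically closed subfield of transcendence degree at most $\ell(I)$. If the wild inertia group $P$ is cyclic and $u$ is the largest break, then $\ell(I)$ may be replaced by $\lceil u\rceil$.
\end{prop}

\begin{proof}
Write $\Gamma_{F}$ for the absolute Galois group of a field $F$, and let $\rho:\Gamma_{K}\rightarrow I$ define $L$. Put $e=|I/P|$. Then $L^{P}=K'=k((s))$ with $s^{e}=t$, which is defined over $\overline{\F}_{p}$. This settles the case $P=1$, and we proceed by induction on $|P|$.

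Let $u>0$ be the largest break and let $V\subseteq I^{u}$ be a minimal normal subgroup of $I$. It is an $\F_{p}$-vector space on which $P$ acts trivially. The upper numbering passes to quotients, so
\begin{equation}
\label{eq:ellstep}
\ell(I)=\ell(I/V)+\lceil u\rceil\dim V.
\end{equation}
Suppose $L^{V}$ is defined over $k_{1}$, and put $K_{1}=k_{1}((t))$. Then $\rho\bmod V$ factors through the surjection $\Gamma_{K}\rightarrow\Gamma_{K_{1}}$. A field of characteristic $p$ has $p$-cohomological dimension at most $1$, so the resulting map $\Gamma_{K_{1}}\rightarrow I/V$ lifts to a homomorphism $\rho_{1}:\Gamma_{K_{1}}\rightarrow I$. On $\Gamma_{K}$ we may write $\rho=z\rho_{1}$, where $z$ is a $1$-cocycle with values in $V$.

Let $C=\Gal(K'/K)$, a cyclic group of order prime to $p$. Artin--Schreier theory gives
$$
H^{1}(K,V)=\bigl(H^{1}(K',\F_{p})\otimes V\bigr)^{C}=\bigoplus_{j>0,\ p\nmid j}W_{j},
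\qquad W_{j}=(ks^{-j}\otimes_{\F_{p}}V)^{C}.
$$
Each $W_{j}$ is an eigenspace for $C$ in $k\otimes V$, so it is a $k$-vector space with a basis defined over $\overline{\F}_{p}$. The sum of $\dim_{k}W_{j}$ over any $e$ consecutive integers $j$ is $\dim V$. Let $z_{j}\in W_{j}$ be the components of the class of $z$.

We claim that the coordinates of $z_{j}$ lie in $k_{1}$ when $j>eu$. Let $\sigma\in\Aut(k/k_{1})$ act on $K$ coefficientwise. Since $K$ and $K_{1}^{\mathrm{sep}}$ are linearly disjoint over $K_{1}$, we can extend $\sigma$ to an automorphism of $K^{\mathrm{sep}}$ fixing $K_{1}^{\mathrm{sep}}$. Conjugation by it preserves $\Gamma_{K}$, the ramification filtration and $\rho_{1}$. It carries $\rho$ to a homomorphism $\rho'=z'\rho_{1}$, where $z'$ has components $\sigma(z_{j})$. For $w>u$, both $\rho$ and $\rho'$ are trivial on $\Gamma_{K}^{w}=\Gamma_{K'}^{ew}$, so $z-z'$ vanishes on this group. The break of an Artin--Schreier character with reduced polar part $\sum_{p\nmid j}c_{j}s^{-j}$ is the largest $j$ with $c_{j}\neq 0$. Composing $z-z'$ with all linear forms on $V$, we conclude that $\sigma(z_{j})=z_{j}$ for $j>eu$. The fixed field of $\Aut(k/k_{1})$ is $k_{1}$, so the claim follows.

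Let $k_{0}$ be the algebraic closure of the field generated over $k_{1}$ by the coordinates of the remaining $z_{j}$. The class of $z$ comes from $H^{1}(k_{0}((t)),V)$. Hence a conjugate of $\rho$ factors through $\Gamma_{k_{0}((t))}$, and $L$ is defined over $k_{0}$. Moreover,
\begin{equation}
\label{eq:step}
\trdeg(k_{0}/k_{1})\leq\sum_{0<j\leq eu,\ p\nmid j}\dim_{k}W_{j}\leq\lceil u\rceil\dim V.
\end{equation}
Together with (\ref{eq:ellstep}), this proves the first statement.

Suppose now that $P$ is cyclic of order $p^{a}$, with positive breaks $u_{1}<\cdots<u_{a}=u$, and set $u_{0}=0$. The breaks of a cyclic $p$-extension in characteristic $p$ grow by a factor of at least $p$ at each step (see \cite{gar}). Applying this to $L/K'$ gives $u_{i}\geq pu_{i-1}$. The induction above has $a$ steps, and the $i$th step has largest break $u_{i}$. The modules $V$ in these steps are one-dimensional and are identified with each other by the $p$th power map of $P$. So the set $J=\{j>0: W_{j}\neq 0\}$ is the same at every step. It consists of the positive integers in one residue class modulo $e$, and $pJ\subseteq J$ because $C$ acts on $V$ through $\F_{p}^{\times}$.

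Let $N(y)$ be the number of $j\in J$ with $j\leq y$. At the $i$th step, the middle term of (\ref{eq:step}) is at most
$$
N(eu_{i})-N(eu_{i}/p)\leq N(eu_{i})-N(eu_{i-1}).
$$
These bounds add up to $N(eu)\leq\lceil u\rceil$.
\end{proof}

Next we show that a cover has no moduli beyond its branch points and local extensions.

\begin{lem}
\label{lem:descent}
Let $Y\rightarrow\P^{1}$ be a Galois cover over $k$, unramified at $\infty$, and let $k_{0}\subseteq k$ be algebraically closed. Suppose each branch point $x$ lies in $k_{0}$ and the local extension $L_{x}/k((t-x))$ is defined over $k_{0}$. Then every subcover of $Y\rightarrow\P^{1}$ is defined over $k_{0}$.
\end{lem}

\begin{proof}
Let $L_{x,0}/k_{0}((t-x))$ be a model of $L_{x}$. By Krasner's lemma, it is a completion of a finite separable extension of $k_{0}(t)$. Let $Z_{0}\rightarrow\P^{1}_{k_{0}}$ be a Galois cover whose function field contains one such extension for each $x$, and put $Z=Z_{0}\otimes k$. Every completion of $k(Z)$ above $x$ contains $L_{x}$. The compositum $k(Y)k(Z)$ therefore defines an \'etale cover of $Z$.

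The fundamental group of a proper connected scheme is unchanged by an extension of algebraically closed fields \cite[X, Cor.~1.8]{sga1}, so this \'etale cover comes from $Z_{0}$. Thus $k(Y)\subseteq kF_{0}$ for some finite Galois extension $F_{0}/k_{0}(t)$. Since $\Gal(kF_{0}/k(t))=\Gal(F_{0}/k_{0}(t))$, every intermediate field descends to $k_{0}$.
\end{proof}

\begin{thm}
\label{thm:moduli}
Let $X$ be a curve of genus at least $2$ and let $f:X\rightarrow\P^{1}$ be a separable map with monodromy group $G$ and total weight $M$.
\begin{enumerate}[\quad (1)]
\item For every faithful transitive $G$-set $\Lambda$, we have $\md(X)+3\leq R_{\Lambda}$.
\item If all wild inertia groups have order at most $p^{\lambda}$, where $\lambda\geq 1$, then $\md(X)+3\leq(\lambda+1)M$.
\item If all wild inertia groups are cyclic, then $\md(X)+3\leq 2M$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k'$ be an algebraic closure of the function field of $PGL_{2}$ over $k$, and let $\gamma\in PGL_{2}(k')$ be the generic point. The map $\gamma\circ f$ is unramified over $\infty$ and has the same group and ramification filtrations as $f$. By Proposition~\ref{prop:local} and Lemma~\ref{lem:descent}, it has a model $X_{0}\rightarrow\P^{1}$ over an algebraically closed field $k_{0}\subseteq k'$ with
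$$
\trdeg k_{0}\leq\sum_{x}\bigl(1+\ell(I_{x})\bigr).
$$
In case (3) we may replace $\ell(I_{x})$ by the ceiling of the largest break of $I_{x}$. By Lemmas~\ref{lem:cost} and~\ref{lem:RH}(1), it remains to show that $\trdeg k_{0}\geq\md(X)+3$.

Let $k_{2}\subseteq k$ be the algebraic closure of the residue field of the moduli point of $X$. Then $X=X_{2}\otimes k$ for a curve $X_{2}$ over $k_{2}$, and $k_{2}\subseteq k_{0}$. The scheme of isomorphisms between $X_{0}$ and $X_{2}\otimes k_{0}$ is finite, so all its $k'$-points are defined over $k_{0}$. It follows that $\gamma\circ f$, viewed as a morphism on $X_{2}\otimes k'$, is defined over $k_{0}$. Choose three points of $X_{2}(k_{2})$ with distinct images under $f$. Their images under $\gamma\circ f$ lie in $k_{0}$ and are algebraically independent over $k$, hence over $k_{2}$.
\end{proof}

\section{Monodromy Groups}
\label{sec:groups}

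\begin{defn}
\label{defn:subset}
A primitive group $G$ is {\bf of subset type} $(m,\kappa,r)$, where $m\geq 5$, $1\leq\kappa\leq m/2$ and $r\geq 1$, if $A_{m}^{r}\leq G\leq S_{m}\wr S_{r}$ acting on $r$-tuples of $\kappa$-element subsets of $[m]=\{1,\ldots,m\}$.
\end{defn}

The {\it minimal degree} $\mu(G)$ of a permutation group is the least number of points moved by a nontrivial element. We use the following two results.

\begin{thm}[Guralnick--Magaard \cite{gm}]
\label{thm:GM}
If a primitive group $G$ of degree $n$ is not of subset type, then $\mu(G)\geq 3n/7$.
\end{thm}

\begin{thm}[{Mar\'oti \cite[Thm.~1.1]{mar}}]
\label{thm:maroti}
If a primitive group $G$ of degree $n$ is not of subset type, then either $|G|\leq n^{1+\log_{2}n}$, or $G$ is one of $M_{11},M_{12},M_{23},M_{24}$ in its $4$-transitive action.
\end{thm}

(The statement in \cite{mar} does not impose $m\geq 5$, but the wreath products with $m\leq 4$ satisfy the order bound.)

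Let $f:X\rightarrow\P^{1}$ be a nonstandard map of degree $n$ from a curve of genus $g\geq 2$. Lemma~\ref{lem:RH}(1) gives
\begin{equation}
\label{eq:mindeg}
\mu(G)M\leq 2n+2g-2.
\end{equation}
This bounds $M$ when $G$ is not of subset type. Groups of subset type have elements of small support, and for them we compare two different actions.

\begin{prop}
\label{prop:subset}
Let $f$ be a nonstandard map from a curve $X$ of genus $g\geq 2$, and suppose $G$ is of subset type $(m,\kappa,r)$.
\begin{enumerate}[\quad (1)]
\item If $r=1$, then $M\leq 4+(2g-6)/m$. If moreover $X$ is generic, then $g\leq 2m$.
\item If $r=2$, then $M\leq 5+(2g-4)/m$. If moreover $X$ is generic, then $g\leq 3m$.
\item If $r\geq 3$, then $M\leq 4+(g-1)r/m^{r-1}$. If moreover $X$ is generic, then $g\leq mr$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $G$ is primitive, it permutes the $r$ coordinates transitively. So it acts faithfully and transitively on $\Sigma=[m]\times[r]$. Put $N=mr$, $R=R_{\Sigma}$ and $s=s_{\Sigma}(h)$, so that $2\leq s\leq N$ for $h\neq 1$. Then
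$$
2N-2\leq R\leq NM,
$$
and $R\geq 3g$ when $X$ is generic, by Theorem~\ref{thm:moduli}(1).

If $r=1$, then $\kappa\geq 2$ because $f$ is nonstandard, and we let $\Lambda$ be the set of $2$-element subsets of $[m]$. If $r\geq 2$, we let $\Lambda=[m]^{r}$. For $j\leq\kappa\leq m/2$, the linear map sending a $j$-subset to the sum of the $\kappa$-subsets containing it is injective over $\Q$ \cite{kan}. Taking its $r$th tensor power and applying Lemma~\ref{lem:RH}, we obtain $g_{\Lambda}\leq g$, that is,
\begin{equation}
\label{eq:RLambda}
R_{\Lambda}\leq 2g-2+2|\Lambda|.
\end{equation}

(1) An element $h\neq 1$ has at most $s/2$ cycles of length $2$. Using $(s-2)(m-s)\geq 0$, we find
$$
s_{\Lambda}(h)\geq\binom{m}{2}-\binom{m-s}{2}-\frac{s}{2}=\frac{s(2m-s-2)}{2}\geq\frac{(m-4)s}{2}+m.
$$
Multiply by $\nu(h)$, sum over $h$ and use (\ref{eq:RLambda}):
$$
\frac{(m-4)R}{2}+mM\leq 2g-2+m(m-1).
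$$
Substituting $R\geq 2m-2$ gives the bound on $M$. If $X$ is generic, substituting $mM\geq R\geq 3g$ gives $(3m-10)g\leq 2m(m-1)$, so $g\leq 2m$.

(2) We claim that $s_{\Lambda}(h)\geq(m-2)s/2+m$ for $h\neq 1$. If $h$ interchanges the coordinates, then $s=2m$ and $h$ fixes at most $m$ points of $\Lambda$, as required. Otherwise $h$ moves $s_{1}$ and $s_{2}$ points in the two coordinates, with $s_{1}+s_{2}=s$. Then $s_{\Lambda}(h)=ms-s_{1}s_{2}\geq ms-s^{2}/4$, and
$$
ms-\frac{s^{2}}{4}-\frac{(m-2)s}{2}-m=\frac{(s-2)(2m-s)}{4}+\frac{s}{2}\geq 0.
$$
Summing as before,
$$
\frac{(m-2)R}{2}+mM\leq 2g-2+2m^{2}.
$$
Substituting $R\geq 4m-2$ gives the bound on $M$. If $X$ is generic, substituting $2mM\geq R\geq 3g$ gives $(3m-7)g\leq 4m^{2}$, so $g\leq 3m$.

(3) For $h\neq 1$, put $b=s/N$ and let $\varphi$ be the proportion of $\Lambda$ fixed by $h$. We claim that
\begin{equation}
\label{eq:fpr}
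\varphi\leq\left(1-\frac{2}{N}\right)(1-b)+\frac{b}{N}.
\end{equation}
Suppose $h$ moves $j$ of the $r$ coordinates. For each remaining coordinate $i$, let $\varphi_{i}$ be the proportion of $[m]\times\{i\}$ fixed by $h$. Then $\sum\varphi_{i}=r(1-b)$. The moved coordinates form at most $\lfloor j/2\rfloor$ cycles, and a fixed tuple is determined along each cycle by one entry. Hence
$$
\varphi\leq m^{-\lceil j/2\rceil}\prod\varphi_{i}.
$$
If $j=0$, the inequality of arithmetic and geometric means gives $\varphi\leq(1-b)^{r}\leq(1-2/N)(1-b)$. If $2\leq j<r$, the product of the $\varphi_{i}$ is at most their mean, so
$$
\varphi\leq 5^{-j/2}\,\frac{r}{r-j}\,(1-b)\leq 5^{-j/2}(j+1)(1-b)\leq\frac{3}{5}(1-b).
$$
This suffices since $N\geq 15$. If $j=r$, then $b=1$ and $\varphi\leq m^{-\lceil r/2\rceil}\leq 1/N$, because $m\geq 5$ and $r\geq 3$. This proves (\ref{eq:fpr}).

Equivalently, $1-\varphi\geq 2/N+(1-3/N)b$. Summing and using (\ref{eq:RLambda}),
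$$
2M+\left(1-\frac{3}{N}\right)R\leq 2N+(2g-2)\frac{N}{m^{r}}.
$$
Substituting $R\geq 2N-2$ gives the bound on $M$. If $X$ is generic, then $R\geq 3g$, $N\geq 15$ and $N/m^{r}\leq 3/25$ give $\frac{12}{5}g\leq 2N+\frac{6}{25}g$, so $g\leq N$.
\end{proof}

We can now prove the main results.

\begin{thm}
\label{thm:cyclic}
A generic curve of genus $g\geq 4$ admits no nonstandard map whose wild inertia groups are all cyclic.
\end{thm}

\begin{proof}
Such a map has $M\geq 3g/2$ by Theorem~\ref{thm:moduli}(3). If $G$ is of subset type, each case of Proposition~\ref{prop:subset} gives $M\leq 5+(2g-4)/5$. This is less than $3g/2$ for $g\geq 4$.

So $G$ is not of subset type. Write $\mu=\mu(G)$. By (\ref{eq:mindeg}),
\begin{equation}
\label{eq:small}
3g\mu\leq 4n+4g-4.
\end{equation}
A primitive group containing a transposition or a $3$-cycle contains $A_{n}$, by Jordan's theorem. Thus $\mu\geq 4$, and (\ref{eq:small}) gives $n\geq 2g+1$. On the other hand, Theorem~\ref{thm:GM} and (\ref{eq:small}) give
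$$
(9g-28)n\leq 28(g-1).
$$
The last two inequalities force $g=4$ and $n\in\{9,10\}$. Now (\ref{eq:small}) gives $\mu=4$, and $\mu\geq 3n/7$ gives $n=9$. A primitive group of degree $9$ not containing $A_{9}$ lies in $AGL_{2}(3)$ or $P\Gamma L_{2}(8)$. Both groups have minimal degree $6$, which is a contradiction.
\end{proof}

\begin{thm}
\label{thm:general}
A nonstandard map from a generic curve of genus $g\geq 4$ has total weight $M<14$ and satisfies conclusions (1)--(3) of Theorem~\ref{thm:2}.
\end{thm}

\begin{proof}
If $G$ is of subset type, the three cases of Proposition~\ref{prop:subset} give $M\leq 8$, $M\leq 11$ and $M\leq 4+r^{2}/m^{r-2}<6$, respectively. Otherwise, Theorem~\ref{thm:moduli}(1), applied to the given action of degree $n$, shows that $3g\leq 2n+2g-2$. So $g\leq 2n-2$, and (\ref{eq:mindeg}) and Theorem~\ref{thm:GM} give
$$
M\leq\frac{7(6n-6)}{3n}<14.
$$

Conclusion (1) follows, because $M=\sum_{x}\delta(I_{x})$ and $\delta(I_{x})\geq(1+u)/2$ for each break $u\geq 0$ of $I_{x}$.

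Let $p^{\lambda}$ be the largest order of a wild inertia group. By Theorem~\ref{thm:cyclic}, $\lambda\geq 2$. Theorem~\ref{thm:moduli}(2) then gives $3g<14(\lambda+1)$, which is conclusion (2).

For conclusion (3), first suppose $G$ is of subset type. The three cases of Proposition~\ref{prop:subset} give, respectively,
$$
n\geq\binom{m}{2}\geq\frac{2m^{2}}{5}\geq\frac{g^{2}}{10},\qquad
n\geq m^{2}\geq\frac{g^{2}}{9},\qquad
n\geq m^{r}\geq\frac{5(mr)^{2}}{9}\geq\frac{5g^{2}}{9}.
$$
If $G$ is not of subset type, then $\lambda\leq(\log_{2}n)(1+\log_{2}n)$ by Theorem~\ref{thm:maroti}. This also holds for the four Mathieu groups, which have $\lambda\leq 10$ and $n\geq 11$. Therefore $(1+\log_{2}n)^{2}\geq\lambda+1>3g/14$.
\end{proof}

The same estimates apply to curves that are not generic.

\begin{cor}
\label{cor:boundedmoduli}
Let $\lambda\geq 1$. Suppose a curve $X$ of genus at least $2$ admits nonstandard maps of arbitrarily large degree whose wild inertia groups have order at most $p^{\lambda}$. Then $\md(X)\leq 5\lambda+2$.
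\end{cor}

\begin{proof}
The genus is fixed and $n\rightarrow\infty$. For groups not of subset type, (\ref{eq:mindeg}) and Theorem~\ref{thm:GM} give $\limsup M\leq 14/3$. For groups of subset type we have $\max(m,r)\rightarrow\infty$, and Proposition~\ref{prop:subset} gives $\limsup M\leq 5$. Now apply Theorem~\ref{thm:moduli}(2).
\end{proof}

\section{Covers with Large Inertia}
\label{sec:examples}

The dependence on $\lambda$ in Corollary~\ref{cor:boundedmoduli} cannot be removed. The construction below uses additive polynomials to obtain linear monodromy, a technique familiar from Abhyankar's work (see \cite{hops} for a survey).

Fix $c\geq 2$, and let $e=2$ if $p$ is odd and $e=3$ if $p=2$. Assume $k$ contains algebraically independent elements $\alpha_{1},\ldots,\alpha_{c},\beta_{1},\ldots,\beta_{c},b$. Let $A(x)$ and $B(x)$ be the monic separable additive polynomials whose roots are the $\F_{p}$-spans of the $\alpha_{i}$ and of the $\beta_{i}$, respectively.

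\begin{thm}
\label{thm:example}
The curve $X$ with equation $y^{e}=(A(x)+b)/B(x)$ has genus $(e-1)(p^{c}-1)$ and $\md(X)\geq 2c-2$. For every even $a>0$, it admits a nonstandard map of degree $p^{a+c}$ whose group is a $2$-transitive subgroup of $AGL_{a+c}(p)$.
\end{thm}

\begin{proof}
The map $x:X\rightarrow\P^{1}$ is cyclic of degree $e$, branched at the $2p^{c}$ roots of $(A+b)B$. This gives the genus. Since $\Aut(X)$ is finite, any algebraically closed field over which $X$ is defined contains the cross ratios of these branch points. The branch points generate a field of transcendence degree $2c+1$, and they are determined by their cross ratios together with three of them. Hence $\md(X)\geq 2c-2$.

Let $k_{1}$ be the algebraic closure of the field generated by the $\alpha_{i}$ and $\beta_{i}$. The cross ratio of three roots of $B$ and one root of $A+b$ is transcendental over $k_{1}$. So $X$ is not defined over $k_{1}$.

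Put $q=p^{a}$, so that $q\equiv 1\pmod{e}$, and let $t=y(A(x)+b)^{(q-1)/e}$. Then $k(X)=k(x,t)$ and $t^{e}=(A(x)+b)^{q}/B(x)$. Thus $t$ has degree $p^{a+c}$, and the minimal polynomial of $x$ over $k(t)$ is
$$
A(T)^{q}-t^{e}B(T)+b^{q}.
$$
This polynomial is separable. Its roots form a coset of the $\F_{p}$-space $V$ of roots of $A(T)^{q}-t^{e}B(T)$, and the monodromy group $G$ of $t$ acts on them by affine transformations.

The polynomials $A(T)^{q}/T$ and $B(T)/T$ are coprime, and their ratio has a simple pole, so it is not an $e$th power. Therefore $(A(T)^{q}-t^{e}B(T))/T$ is irreducible in $k[t,T]$, and $G$ is transitive on $V\smallsetminus\{0\}$. It follows that the group of translations in $G$ is either trivial or all of $V$. If it were trivial, then $k(X)$ would lie in the Galois extension $k(t)(V)$ of $k(t)$. That extension is defined over $k_{1}$, so $X$ would be as well, which we have excluded.

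Hence $G$ contains $V$ and is $2$-transitive. A nontrivial affine transformation moves at least half of the $p^{a+c}\geq 16$ points, so $G$ contains no $3$-cycle and $t$ is nonstandard.
\end{proof}

\section{Future Directions}
\label{sec:future}

Question~\ref{q:main} remains open for maps that have a noncyclic wild inertia group and satisfy all three conditions of Theorem~\ref{thm:2}. Our method bounds the number of moduli of a cover, and this can be much larger than the number of moduli of its source. Additive polynomials, for example, give families of arbitrarily large dimension with one branch point, total weight less than $2$ and source $\P^{1}$. To go further, one needs to know which local parameters actually move $X$.

In Theorem~\ref{thm:example}, the genus is exponential in the number of parameters. This suggests the following problem, for which we have no evidence beyond those examples.

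\begin{question}
If a curve of genus $g$ admits nonstandard maps of arbitrarily large degree, is its number of moduli bounded by a polynomial in $\log g$?
\end{question}

\end{document}
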